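\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
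\DeclareMathOperator{\pr}{pr}
\newcommand{\MSC}[1]{\textbf{\textit{MSC}} #1}

\title{Additive perturbations with prescribed Jordan structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the Jordan structures that a complex matrix can acquire when a matrix of a prescribed similarity class is added to it. More generally, we determine when $k$ arbitrary similarity classes contain matrices with sum zero. We do not assume genericity or irreducibility, and we do not replace the classes by their closures. The result also characterizes the Jordan structure of a matrix with prescribed diagonal blocks.
\end{abstract}

\MSC{15A21, 15A24, 15A83, 16G20, 17B67, 47A55}

\section{Introduction}

Given a square matrix $A$, the additive perturbation problem asks which Jordan structures $A+P$ can have when something is known about $P$. Equivalently, it asks for the Weierstrass structure of the pencil $sI-A-P$. The finest information on $P$ that does not depend on a basis is its similarity class, and this is the information we prescribe.

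Most of the literature prescribes only the rank of $P$, or a bound for it. For square matrices the answer is an interlacing of invariant factors, found in \cite{Th80} for rank one and in \cite{Si88,Za91} for bounded rank. It was extended to regular pencils in \cite{BaRo19,BDRS20}. Rank-one perturbations of arbitrary pencils were described by Baraga\~na and Roca \cite{BaRo20} and by Dodig and Sto\v si\'c \cite{DoSt20}, through a reduction to a completion problem. Bounded rank perturbations of pencils of full rank are treated in \cite{DoSt23}.

Less is known when the class of $P$ is prescribed. The possible eigenvalues of $A+P$, without their Jordan structure, were studied in \cite{OSD77,Si90}. The situation is similar for the completion of a matrix with prescribed diagonal blocks, which goes back to Oliveira \cite{Ol75}; see \cite{Si87} for the eigenvalues.

In symmetric form, the question is whether similarity classes $\cC_1,\dots,\cC_k$ contain matrices with sum zero. With the extra requirement that the matrices have no common invariant subspace, this is the additive Deligne--Simpson problem. It was studied by Kostov \cite{Ko04} and solved by Crawley-Boevey \cite{CB03}. His methods also settle the variant in which each class is replaced by its closure (see \cite{CB01,CB04}). Neither result answers the perturbation problem. For instance, if $P$ has rank one and $A$ is derogatory, then $A$ and $P$ have a common eigenvector, so every solution is reducible. Also, the closures of nilpotent classes always contain the zero solution. To our knowledge, the problem for the classes themselves, with reducible solutions allowed, has remained open.

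\medskip

In this paper we solve it over $\CC$, for any number of classes. We encode the Weyr characteristics of the classes in a product $s_\omega$ of Schur polynomials. A solution exists if and only if $s_\omega$ occurs in a polynomial
$$
s_\sigma\,h_{m_1}[s_{\rho_1}]\cdots h_{m_a}[s_{\rho_a}],
$$
where the $\rho_j$ are distinct real roots and $\sigma$ is an imaginary root or is absent, all of them of trace zero. There are finitely many such polynomials to examine, and roots are recognized by an elementary test on partitions. The criterion also solves the completion problem with prescribed diagonal blocks.

The proof starts from the translation to preprojective algebras of \cite{CB03}. It uses a version of the slice construction of \cite{CB03n} to pass to nilpotent modules, and the semicanonical basis of Lusztig \cite{Lu00} to pass to a Kac--Moody algebra. Lie algebras generated by the simple modules of such categories appear in \cite{DHS23}. A formula of a similar shape, for tensor products of unipotent characters, appears in \cite{Le13}.

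\medskip

Section \ref{secprel} contains the notation. In Section \ref{secproblem} we state the problem and translate it into one about modules. Section \ref{secknown} collects the theorems on preprojective algebras that we need, and Section \ref{sectech} contains the technical lemmas. The solution is Theorem \ref{main}, in Section \ref{secmain}. Section \ref{secconc} closes the paper.

\section{Preliminaries}\label{secprel}

We fix $n,k\geq2$ and similarity classes $\cC_1,\dots,\cC_k$ of complex $n\times n$ matrices. Let $\Lambda_i$ be the set of eigenvalues of $\cC_i$. We write $\NN=\{0,1,\dots\}$. The {\em Weyr characteristic} of a matrix $A$ at $\xi$ is the partition with parts $\dim\ker(A-\xi)^j-\dim\ker(A-\xi)^{j-1}$, $j\geq1$.

A {\em type} of {\em size} $m\leq n$ is a family $\tau=(\tau^{i,\xi})$ of partitions, possibly empty, indexed by $1\leq i\leq k$ and $\xi\in\Lambda_i$, such that $\sum_\xi|\tau^{i,\xi}|=m$ for every $i$. Its {\em trace} is $\tr\tau=\sum_{i,\xi}\xi\,|\tau^{i,\xi}|$. We denote by $\omega$ the type of size $n$ formed by the Weyr characteristics of $\cC_1,\dots,\cC_k$.

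For each $i$ we choose a list $\xi_{i,1},\dots,\xi_{i,\ell_i}$ in which every element of $\Lambda_i$ appears exactly $n$ times, in consecutive positions. We take variables $x_{i,j}$, and call $x^{i,\xi}$ the set of the $n$ variables $x_{i,j}$ with $\xi_{i,j}=\xi$. To a type $\tau$ we associate the product of Schur polynomials
$$
s_\tau=\prod_{i,\xi}s_{\tau^{i,\xi}}(x^{i,\xi}).
$$
We say that $s_\tau$ {\em occurs} in $f$ if it has a nonzero coefficient in the expansion of $f$ in such products. If $f$ is a sum of monomials, possibly repeated, the plethysm $h_m[f]$ is the complete symmetric polynomial of degree $m$ evaluated at these monomials. If $f$ is the character of $V$, then $h_m[f]$ is the character of $\Sym^mV$. See \cite[Ch. I]{Ma95}.

\medskip

Let $\Gamma$ be a quiver, with arrows $a:ta\to ha$. The integer vectors indexed by its vertices have the standard basis $\eps_v$, and we put
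$$
(\alpha,\beta)=2\sum_v\alpha_v\beta_v-\sum_a(\alpha_{ta}\beta_{ha}+\alpha_{ha}\beta_{ta}),\qquad p(\alpha)=1-\tfrac12(\alpha,\alpha).
$$
The Weyl group is generated by the reflections $s_v\alpha=\alpha-(\alpha,\eps_v)\eps_v$ at the vertices without loops. The {\em real roots} are the conjugates of the corresponding vectors $\eps_v$. The positive {\em imaginary roots} are the conjugates of the vectors of the {\em fundamental set}, that is, of the nonzero $\alpha\geq0$ with connected support and $(\alpha,\eps_v)\leq0$ for all $v$. We have $p=0$ on real roots and $p\geq1$ on imaginary roots. Imaginary roots will always be taken positive. For root systems and Kac--Moody algebras we refer to \cite[Chs. 1--5]{Ka90}.

Let $Q$ be the star-shaped quiver with centre $0$ and legs
$$
0\leftarrow[i,1]\leftarrow\dots\leftarrow[i,\ell_i-1],\qquad 1\leq i\leq k.
$$
Let $I$ be its set of vertices and $W$ its Weyl group. For $\alpha\in\ZZ^I$ we call $\alpha_0$ the {\em size} of $\alpha$. We put $\alpha_{i,0}=\alpha_0$, $\alpha_{i,\ell_i}=0$ and
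$$
\pi_{i,j}(\alpha)=\alpha_{i,j-1}-\alpha_{i,j},\qquad x^\alpha=\prod_{i,j}x_{i,j}^{\pi_{i,j}(\alpha)}.
$$
The reflection at $[i,j]$ interchanges $\pi_{i,j}$ and $\pi_{i,j+1}$, and $(\alpha,\eps_{i,j})=\pi_{i,j+1}-\pi_{i,j}$. We define
$$
\lambda_0=-\sum_i\xi_{i,1},\qquad\lambda_{i,j}=\xi_{i,j}-\xi_{i,j+1},\qquad J=\{[i,j]:\lambda_{i,j}=0\}.
$$
Thus $J$ is a disjoint union of diagrams $A_{n-1}$, one for each pair $(i,\xi)$.

A type $\tau$ determines a vector $\alpha(\tau)\in\NN^I$: the numbers $\pi_{i,j}$ with $\xi_{i,j}=\xi$ are the parts of $\tau^{i,\xi}$, followed by zeros. Then $\lambda\cdot\alpha(\tau)=-\tr\tau$. We call $\tau$ a {\em real} or an {\em imaginary root type} if $\alpha(\tau)$ is a real or an imaginary root.

If $\alpha$ is a root of positive size, then all $\pi_{i,j}(\alpha)\geq0$, because reflections along a leg move any of these numbers to the last position and keep the root positive. Hence the root types correspond exactly to the roots $\alpha$ with $1\leq\alpha_0\leq n$ and $(\alpha,\eps_j)\leq0$ for all $j\in J$.

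\begin{remark}\label{test}
Root types are recognized by the following well-known procedure. For each $i$, collect all the parts of the $\tau^{i,\xi}$ into one partition of the size $m$. Let $b_i$ be its largest part, and let $d=\sum_ib_i-(k-2)m$.
\begin{enumerate}
\item If $m=1$, the type is a real root type.
\item If $d\leq0$, it is an imaginary root type.
\item If $m>1$ and $d>b_i$ for some $i$, it is not a root type.
\item Otherwise, subtract $d$ from $m$ and from each $b_i$, and repeat.
\end{enumerate}
The last step is the reflection at the centre of $Q$.
\end{remark}

\section{Statement of the problem}\label{secproblem}

\begin{problem}[Sum of similarity classes]\label{problem}
Find necessary and sufficient conditions for the existence of matrices $A_i\in\cC_i$ such that $A_1+\dots+A_k=0$.
\end{problem}

Given $A$, $P$ and $B$, there is a matrix $P'$ similar to $P$ with $A+P'$ similar to $B$ if and only if Problem \ref{problem} has a solution for the classes of $A$, $P$ and $-B$. The completion problem is another particular case.

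\begin{lemma}\label{blocks}
Let $M\in\CC^{n\times n}$ and $M_i\in\CC^{n_i\times n_i}$, with $n_1+\dots+n_r=n$. Choose $c\in\CC$ such that $M+cI$ and all the $M_i+cI$ are invertible. Then $M$ is similar to a matrix with diagonal blocks $M_1,\dots,M_r$ if and only if Problem \ref{problem} has a solution for the classes of
\begin{equation}\label{blockclasses}
(M_1+cI)\oplus0_{n-n_1},\ \dots,\ (M_r+cI)\oplus0_{n-n_r},\ -(M+cI).
\end{equation}
\end{lemma}

{\it Proof.}
We may assume that $c=0$. A matrix with diagonal blocks $M_i$ is the sum of its block rows, each padded with zeros, and the $i$th one is similar to $M_i\oplus0$.

Conversely, let $M'=\sum_iB_i$ be similar to $M$, with $B_i$ similar to $M_i\oplus0$. As $M'$ is invertible and $\sum_i\rank B_i=n$, we have $\CC^n=\bigoplus_i\im B_i$. In an adapted basis, the $i$th diagonal block of $M'$ is the restriction of $B_i$ to $\im B_i$, which is similar to $M_i$. A block diagonal similarity finishes the proof.
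\hfill $\Box$

\medskip

We now recall the modules over a deformed preprojective algebra. The double of a quiver $\Gamma$ is obtained by adding a reverse arrow $a^*$ for each arrow $a$. For finite-dimensional spaces $M,N$ graded by the vertices, let
$$
G(M,N)=\bigoplus_v\Hom(M_v,N_v),\qquad E(M,N)=\bigoplus_a\Hom(M_{ta},N_{ha}),
$$
where $a$ runs over the double. For $y\in E(N,L)$ and $z\in E(M,N)$ we put
$$
y\cdot z=\sum_{a\in\Gamma}(y_az_{a^*}-y_{a^*}z_a)\in G(M,L).
$$
Given scalars $\kappa_v$, a $\Pi^\kappa(\Gamma)$-{\em module} is a pair $(M,x)$, with $x\in E(M,M)$, such that $x\cdot x$ acts as $\kappa_v$ on each $M_v$. We write $\dim M$ for its dimension vector. If $\kappa_v=0$, then $S_v$ is the module of dimension $\eps_v$ on which all arrows vanish. A $\Pi^0(\Gamma)$-module is {\em nilpotent} if all its composition factors are of the form $S_v$.

All the quivers whose modules we compare will contain a copy of $J$, on which $\kappa$ vanishes. A module $M$ is {\em strict} if
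$$
\Hom(S_j,M)=\Hom(M,S_j)=0,\qquad j\in J.
$$
This is an open condition on $x$.

The next lemma adapts the construction of \cite{CB03} to reducible solutions.

\begin{lemma}\label{translation}
Problem \ref{problem} has a solution if and only if there is a strict $\Pi^\lambda(Q)$-module of dimension $\alpha(\omega)$. Moreover, the dimension vector of any strict $\Pi^\lambda(Q)$-module is nonincreasing along the legs.
\end{lemma}

{\it Proof.}
A module consists of spaces $V_{i,j}$, with $V_{i,0}=V_0$ and $V_{i,\ell_i}=0$, and maps $\phi_{i,j}:V_{i,j-1}\to V_{i,j}$ and $\psi_{i,j}:V_{i,j}\to V_{i,j-1}$, such that
$$
\sum_i\psi_{i,1}\phi_{i,1}=\lambda_0,\qquad\psi_{i,j+1}\phi_{i,j+1}-\phi_{i,j}\psi_{i,j}=\lambda_{i,j}.
$$
Given a solution, take $V_{i,j}=\im\prod_{a\leq j}(A_i-\xi_{i,a})$, let $\phi_{i,j}$ be induced by $A_i-\xi_{i,j}$, and let $\psi_{i,j}$ be the inclusion. This is a strict module of dimension $\alpha(\omega)$.

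Conversely, take a strict module, and omit the index $i$. On $V_j$ define
$$
A=\psi_{j+1}\phi_{j+1}+\xi_{j+1}=\phi_j\psi_j+\xi_j,
$$
using only the first expression for $j=0$. These operators commute with the maps $\phi$ and $\psi$. Hence $\prod_{a>j}(A-\xi_a)$ vanishes on $V_j$.

Suppose that some $\psi_j$ is not injective. Take the largest such $j$, and $0\neq v\in\ker\psi_j$. Then $Av=\xi_jv$, so $\xi_j=\xi_a$ for some $a>j$. By the choice of the list, $\xi_j=\xi_{j+1}$. Thus $\psi_{j+1}\phi_{j+1}v=0$, and so $\phi_{j+1}v=0$. Then $v$ spans a submodule $S_j$ with $j\in J$, a contradiction. Therefore every $\psi_j$ is injective. By transposition, every $\phi_j$ is surjective.

It follows that the dimensions are nonincreasing and that, on $V_0$, the product $\prod_{a\leq j}(A_i-\xi_{i,a})$ has rank $\dim V_{i,j}$. If the dimension vector is $\alpha(\omega)$, these ranks say that $A_i\in\cC_i$. The relation at the centre says that $\sum_iA_i=0$.
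\hfill $\Box$

\section{Theorems on preprojective algebras}\label{secknown}

Given $\Pi^\kappa(\Gamma)$-modules $(M,x)$ and $(N,x')$, we have the complex
$$
G(M,N)\stackrel{d^0}{\longrightarrow}E(M,N)\stackrel{d^1}{\longrightarrow}G(M,N),\qquad d^0f=x'f-fx,\quad d^1y=x'\cdot y+y\cdot x,
$$
with $\ker d^0=\Hom(M,N)$. The pairing $\langle y,z\rangle=\tr(y\cdot z)$ between $E(N,M)$ and $E(M,N)$ is perfect and skew-symmetric, and $\tr(f\,d^1y)=-\langle d^0f,y\rangle$ for $f\in G(N,M)$. Hence $\im d^1$ is the annihilator of $\Hom(N,M)$, and $\ker d^1$ is the annihilator of $d^0G(N,M)$. Counting dimensions,
\begin{equation}\label{euler}
\dim\frac{\ker d^1}{\im d^0}=\dim\Hom(M,N)+\dim\Hom(N,M)-(\dim M,\dim N).
\end{equation}
In particular,
\begin{equation}\label{negative}
(\dim T,\dim T')\leq0\quad\mbox{for nonisomorphic simple modules }T,T'.
\end{equation}

Let $\Phi_\kappa$ be the set of positive roots $\alpha$ with $\kappa\cdot\alpha=0$. Let $\Sigma_\kappa$ consist of those $\alpha\in\Phi_\kappa$ such that $p(\alpha)>\sum_tp(\beta_t)$ whenever $\alpha$ is a sum of two or more $\beta_t\in\Phi_\kappa$. By induction on the height, every $\alpha\in\Phi_\kappa$ has a decomposition
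\begin{equation}\label{split}
\alpha=\sum_t\beta_t,\qquad\beta_t\in\Sigma_\kappa,\qquad\sum_tp(\beta_t)\geq p(\alpha).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{CB01}}]\label{thCB}
There is a simple $\Pi^\kappa(\Gamma)$-module of dimension $\alpha$ if and only if $\alpha\in\Sigma_\kappa$. In that case, the variety of module structures of dimension $\alpha$ is irreducible of dimension $\sum_v\alpha_v^2-1+2p(\alpha)$, and its general point is simple.
\end{theorem}

The orbits of simple modules have dimension $\sum_v\alpha_v^2-1$. So an imaginary root in $\Sigma_\kappa$ is the dimension of infinitely many nonisomorphic simple modules. By (\ref{negative}), a real root in $\Sigma_\kappa$ is the dimension of exactly one, which we call {\em rigid}.

\medskip

Now let $\Delta$ be a quiver without loops. Let $\fg$ be the Kac--Moody algebra with Cartan matrix $((\eps_u,\eps_v))$ and Chevalley generators $e_u,f_u$, and let $\fn$ be generated by the $e_u$. These algebras are graded by $\deg e_u=\eps_u=-\deg f_u$.

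\begin{theorem}[{\cite[Sections 2 and 3]{Lu00}}]\label{thLu}
The space $U(\fn)_\gamma$ has a basis $\{b_Z\}$, indexed by the irreducible components $Z$ of the variety of nilpotent $\Pi^0(\Delta)$-modules of dimension $\gamma$, with the following property. For each vertex $u$, the space $(e_uU(\fn))_\gamma$ is spanned by the $b_Z$ such that the general module of $Z$ has $S_u$ as a quotient. The space $(U(\fn)e_u)_\gamma$ is spanned by the $b_Z$ such that the general module of $Z$ has $S_u$ as a submodule.
\end{theorem}

Assume that $\Delta$ contains $J$ as a full subdiagram. Let $\fl$ be generated by the $e_j,f_j$ with $j\in J$; it is a sum of copies of $\mathfrak{sl}_n$. Let $\fu\subseteq\fn$ be the sum of the root spaces of the positive roots not supported on $J$. Under the adjoint action, $\fu$ and $U(\fu)$ are direct sums of finite-dimensional irreducible graded $\fl$-modules. Symmetrization gives $U(\fu)\cong\Sym\fu$ as graded $\fl$-modules. A nonzero homogeneous vector killed by all the $\ad f_j$, $j\in J$, is called {\em primitive}.

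\begin{corollary}\label{primitive}
There is a strict nilpotent $\Pi^0(\Delta)$-module of dimension $\gamma$ if and only if $U(\fu)$ has a primitive vector of degree $\gamma$.
\end{corollary}

{\it Proof.}
As strictness is open, such a module exists if and only if the general module of some component is strict. By Theorem \ref{thLu}, this means that
$$
U(\fn)\Big/\sum_{j\in J}\big(e_jU(\fn)+U(\fn)e_j\big)
$$
is nonzero in degree $\gamma$. The Poincar\'e--Birkhoff--Witt theorem identifies the quotient $U(\fn)/\sum_jU(\fn)e_j$ with $U(\fu)$, and left multiplication by $e_j$ becomes $\ad e_j$. So the displayed space is $U(\fu)/\sum_j(\ad e_j)U(\fu)$. It has one basis vector for each irreducible summand of $U(\fu)$, namely the class of its primitive vector.
\hfill $\Box$

\section{Technical results}\label{sectech}

The first two lemmas concern modules, and the remaining ones concern roots.

Let $\cS$ be a finite set of pairwise nonisomorphic simple $\Pi^\kappa(\Gamma)$-modules. Let $\Gamma_\cS$ be a quiver with vertex set $\cS$, with $p(\dim T)$ loops at $T$, and with $-(\dim T,\dim T')$ arrows between distinct vertices $T$ and $T'$. Its bilinear form satisfies $(\eps_T,\eps_{T'})=(\dim T,\dim T')$ for all $T,T'$. If $\cS$ contains the modules $S_j$, $j\in J$, we regard these as a copy of $J$ in $\Gamma_\cS$.

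\begin{lemma}\label{local}
Assume that $\cS$ contains the $S_j$, $j\in J$, and let $\gamma\in\NN^\cS$. There is a strict $\Pi^\kappa(\Gamma)$-module whose composition factors are the $T\in\cS$, with multiplicities $\gamma_T$, if and only if there is a strict nilpotent $\Pi^0(\Gamma_\cS)$-module of dimension $\gamma$.
\end{lemma}

{\it Proof.}
Let $(M_0,x)=\bigoplus_TT\otimes\CC^{\gamma_T}$, $G=G(M_0,M_0)$ and $E=E(M_0,M_0)$. Let $H=\End(M_0)=\bigoplus_T1_T\otimes\End(\CC^{\gamma_T})$, and let $K$ be its orthogonal complement in $G$ for the trace form. Then $d^0$ maps $K$ bijectively onto $B=\im d^0$. Moreover, $\im d^1=K$ and $\ker d^1=B^\perp\supseteq B$. Choose an isotropic complement $C$ of $B^\perp$, and put $D=(B\oplus C)^\perp$. Then
$$
G=H\oplus K,\qquad E=B\oplus C\oplus D,
$$
and $d^1:C\to K$ is bijective.

We make this choice first for $\gamma=(1,\dots,1)$, invariantly under the torus of automorphisms of $M_0$, and then extend it by tensor products. In this way each of the five summands has the form
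$$
\bigoplus_{T,T'}X(T,T')\otimes\Hom(\CC^{\gamma_T},\CC^{\gamma_{T'}}),
$$
and $d^0$, $d^1$ and the projections act on the first factors only. In particular, they commute with left and right multiplication by $H$. The same decompositions apply to maps from $T$ to $M_0$ and from $M_0$ to $T$.

By (\ref{euler}), $\dim D(T,T')$ is the number of arrows from $T$ to $T'$ in the double of $\Gamma_\cS$. Choosing symplectic bases, we identify each $z\in D$ with a representation $N$ of that double, of dimension $\gamma$. For $y=c+z\in C\oplus D$ and $h\in H$ we have
$$
\tr(h(y\cdot y))=\langle hy,y\rangle=\langle hz,z\rangle.
$$
This vanishes for all $h$ exactly when $N$ is a $\Pi^0(\Gamma_\cS)$-module. Now $M=(M_0,x+y)$ is a module if and only if $d^1c+y\cdot y=0$. Hence $M$ is a module if and only if $N$ is a module and
\begin{equation}\label{fixed}
c=-(d^1|_C)^{-1}\pr_K\big((c+z)\cdot(c+z)\big).
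\end{equation}

A complete flag of graded subspaces of $\bigoplus_T\CC^{\gamma_T}$ induces a filtration of $M_0$. Let $G^r$ and $E^r$ consist of the maps that lower it by at least $r$ steps. If $N$ is a nilpotent module, then $z\in E^1$ for some flag, and iteration of (\ref{fixed}) gives a solution $c\in E^1$. The resulting module $M$ has the required composition factors.

Conversely, a module with these composition factors is isomorphic to some $(M_0,x+y)$ with $y\in E^1$. If the $B$-component of $y$ lies in $E^r$, it equals $d^0f$ with $f\in G^r$, and conjugation by $1+f$ moves it into $E^{r+1}$. After finitely many steps $y=c+z\in(C\oplus D)\cap E^1$, and we obtain a nilpotent module $N$.

It remains to compare strictness for such a pair $M,N$. A map $f=f_H+f_K\in G(T,M_0)$ is a homomorphism $T\to M$ if and only if $d^0f+yf=0$. As $yf_H$ has no $B$-component, this implies $d^0f_K=-\pr_B(yf_K)$. Since $y$ lowers the filtration, $f_K=0$. Then $zf_H=0$, that is, $f_H\in\CC^{\gamma_T}$ is killed by all the arrows of $N$.

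Conversely, if $zf_H=0$, then (\ref{fixed}) gives $cf_H=-(d^1|_C)^{-1}\pr_K(y\cdot cf_H)$. The filtration again forces $cf_H=0$, so $f_H$ is a homomorphism. Therefore $\Hom(T,M)\cong\Hom(S_T,N)$. The same argument, multiplying on the left, gives $\Hom(M,T)\cong\Hom(N,S_T)$.
\hfill $\Box$

\medskip

We call a $\Pi^0(\Gamma)$-module {\em separated} if each of its composition factors is supported at a single vertex, and the factors supported at vertices with loops are pairwise nonisomorphic.

\begin{lemma}\label{separate}
Every nilpotent $\Pi^0(\Gamma)$-module $N$ is a limit of separated modules.
\end{lemma}

{\it Proof.}
Assume first that $N$ is supported at one vertex, which has $g$ loops. If $g=0$, then $N$ is separated. If $g=1$, then $N$ is a pair of commuting matrices. It is a limit of commuting pairs whose first matrix has distinct eigenvalues \cite{MoTa55}. If $g\geq2$, every positive integer $m$ is a root, with $p(m)=1+(g-1)m^2$. So $m\in\Sigma_0$, and $N$ is a limit of simple modules by Theorem \ref{thCB}.

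In general we use induction on the dimension. Choose $v$ with $S_v\subseteq N$. Let $N_1$ be the largest submodule supported at $v$, and let $N_2=N/N_1$. Then $\Hom(N_1,N_2)=0$.

The block triangular modules with submodule $N_1'$ and quotient $N_2'$ are parametrized by the kernel of $d^1:E(N_2',N_1')\to G(N_2',N_1')$. This map is onto when $\Hom(N_1',N_2')=0$. Hence these kernels form a vector bundle over a neighbourhood of $(N_1,N_2)$ in the variety of pairs of modules. It is thus enough to approximate $(N_1,N_2)$ by pairs such that $N_1'\oplus N_2'$ is separated.

We can take $N_1'$ separated by the first paragraph, and $N_2'$ separated by induction. If $v$ has a loop, we add a small scalar to it on $N_1'$, which preserves the relation. For a suitable scalar, the loop has no common eigenvalue on $N_1'$ and $N_2'$. Then these modules have no common composition factor.
\hfill $\Box$

\medskip

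From now on we work with the star $Q$. Every imaginary root of $Q$ has positive size, because the legs are Dynkin diagrams.

\begin{lemma}\label{imaginary}\
\begin{enumerate}
\item If $\alpha\neq0$ and $W\alpha\subseteq\NN^I$, then $\alpha$ is an imaginary root.
\item If $\beta,\beta'$ are imaginary roots, then $(\beta,\beta')\leq0$. If $(\beta,\beta')=0$, then $\beta$ and $\beta'$ are proportional and $(\beta,\beta)=0$.
\end{enumerate}
\end{lemma}

{\it Proof.}
\begin{enumerate}
\item A conjugate $\alpha'$ of minimal height satisfies $(\alpha',\eps_v)\leq0$ for all $v$. So no connected component of its support is a Dynkin diagram, and each of them contains the centre. Hence the support is connected, and $\alpha'$ is in the fundamental set.

\item We may assume that $\beta$ is in the fundamental set, and then the inequality is clear. If equality holds, then $(\beta,\eps_v)=0$ for all $v$ in the support $S$ of $\beta'$. The restriction $\beta^S$ of $\beta$ to $S$ is nonzero, and $(\beta^S,\eps_v)\geq0$ for $v\in S$. Since $S$ is connected and is not a Dynkin diagram, \cite[Theorem 4.3]{Ka90} shows that $S$ is affine and that $(\beta^S,\eps_v)=0$ on $S$. Thus $\beta$ vanishes at the neighbours of $S$, and $\beta=\beta^S$. Both $\beta$ and $\beta'$ are then multiples of the null root of $S$.
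\end{enumerate}
\hfill $\Box$

\medskip

Let $\cR$ be a set of representatives of the rigid simple $\Pi^\lambda(Q)$-modules of size at most $n$, and write $\beta_T=\dim T$. This set contains the $S_j$, $j\in J$. Every other simple module is strict. So, by Lemma \ref{translation}, $\cR$ is finite and its other elements have positive size.

We call a sequence $\beta_1,\dots,\beta_r$, $r\geq0$, {\em admissible} if its terms are imaginary roots in $\Phi_\lambda$ and $(\beta_t,\beta_T)\leq0$ for all $t$ and all $T\in\cR$. Given such a sequence, let $\Delta$ be a quiver without loops, with vertex set $\cR\sqcup\{1,\dots,r\}$ and with $-(\beta_u,\beta_v)$ arrows between distinct vertices $u$ and $v$. These numbers are nonnegative by (\ref{negative}) and Lemma \ref{imaginary}. For a vector $\gamma$ on $\Delta$ we put
$$
\widehat\gamma=\sum_u\gamma_u\beta_u\in\ZZ^I.
$$
Then $\lambda\cdot\widehat\gamma=0$, and $(\gamma,\eps_T)=(\widehat\gamma,\beta_T)$ for $T\in\cR$.

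Let $W_\cR$ be generated by the reflections $s_T$, $T\in\cR$, of $\Delta$. We let a product $u$ of these reflections act on $\ZZ^I$ as the corresponding product of reflections in the real roots $\beta_T$. This is an element of $W$, and $\widehat{u\gamma}=u\widehat\gamma$. The positive $W_\cR$-conjugates of the vectors $\eps_T$ will be called {\em $\cR$-roots}.

\begin{lemma}\label{real}
The map $\gamma\mapsto\widehat\gamma$ is injective on the $\cR$-roots. Their images are real roots in $\Phi_\lambda$, and they include every real root in $\Phi_\lambda$ of size at most $n$.
\end{lemma}

{\it Proof.}
We first observe that if $c\beta_T$ is a sum of elements of $\Sigma_\lambda$, then all of them equal $\beta_T$. Indeed, suppose that $m$ of them do. Pairing with $\beta_T$ and using (\ref{negative}) gives $2c\leq2m$, which leaves no room for other terms.

The image of an $\cR$-root is positive, orthogonal to $\lambda$, and conjugate to some $\beta_T$. So it is a real root in $\Phi_\lambda$. Suppose that two $\cR$-roots satisfy $\widehat\gamma=\widehat{\gamma'}$, and choose $u\in W_\cR$ with $u\gamma=\eps_T$. The root $u\gamma'$ has image $\beta_T$, so it is positive. By the observation it equals $\eps_T$. Hence $\gamma=\gamma'$.

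Let $\rho\in\Phi_\lambda$ be real, of size at most $n$. We argue by induction on its height. Decompose $\rho$ as in (\ref{split}). As $(\rho,\rho)=2$, some term $\beta$ has $(\rho,\beta)=c>0$. This term is real, since an imaginary one pairs nonpositively with all the terms. So $\beta=\beta_T$ with $T\in\cR$, and we may assume that $\rho\neq\beta_T$.

If the root $\rho'=\rho-c\beta_T$ were negative, we could apply (\ref{split}) and the observation to $c\beta_T=\rho+(-\rho')$, and obtain $\rho=\beta_T$. Hence $\rho'$ is positive. By induction, $\rho'=\widehat\gamma$ for an $\cR$-root $\gamma$. Then $\rho$ is the image of $s_T\gamma$, which is therefore an $\cR$-root.
\hfill $\Box$

\medskip

Let $\cP$ be the set of nonzero integer vectors $\gamma$ on $\Delta$ such that $u\gamma\geq0$ for all $u\in W_\cR$. It is $W_\cR$-invariant and closed under addition, and it contains the integer points of its convex hull.

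\begin{lemma}\label{cone}
If $\gamma\in\cP$, then $\widehat\gamma$ is an imaginary root in $\Phi_\lambda$.
\end{lemma}

{\it Proof.}
Let $w\in W$. For each $u\in W_\cR$, only finitely many $\cR$-roots $\theta$ satisfy $wu\widehat\theta<0$, by Lemma \ref{real}. Choose $u$ that makes their number minimal. Then $wu\beta_T>0$ for all $T\in\cR$. Otherwise $us_T$ would give a smaller number, because $s_T$ permutes the $\cR$-roots other than $\eps_T$. Also $wu\beta_t>0$ for $1\leq t\leq r$, since $\beta_t$ is imaginary. Therefore
$$
w\widehat\gamma=\sum_v(u^{-1}\gamma)_v\,wu\beta_v\geq0,
$$
and Lemma \ref{imaginary} applies.
\hfill $\Box$

\medskip

The last lemma is a form of the classification in \cite[Section 8]{CB01}. For a star it has a short proof.

\begin{lemma}\label{decomposition}
Let $\alpha\in\Phi_\lambda$ be an imaginary root of size at most $n$, such that $(\alpha,\beta_T)\leq0$ for all $T\in\cR$. Then one of the following conditions holds:
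\begin{enumerate}
\item[(i)] $\alpha=\beta_1+\dots+\beta_r$, where the $\beta_t\in\Sigma_\lambda$ are imaginary.
\item[(ii)] $\alpha=r\delta+\beta_T$, where $r\geq2$, $\delta\in\Sigma_\lambda$ is imaginary, $T\in\cR$ and $(\delta,\beta_T)=-1$.
\end{enumerate}
\end{lemma}

{\it Proof.}
Write $\alpha=\beta+\eta$, where $\beta=\beta_1+\dots+\beta_r$ with $\beta_t\in\Sigma_\lambda$ imaginary, and $\eta=\sum_{T\in\cR}c_T\beta_T$ with $c_T\in\NN$. Choose the decomposition with $\sum_tp(\beta_t)$ maximal. By (\ref{split}), $\sum_tp(\beta_t)\geq p(\alpha)\geq1$. The first inequality is equivalent to
\begin{equation}\label{ineq}
-(\alpha,\eta)-(\beta,\eta)\leq2(r-1)+2\sum_{s<t}(\beta_s,\beta_t).
\end{equation}
We also have the following property:
\begin{enumerate}
\item[$(*)$] If $\eta'=\sum_Tc_T'\beta_T$ with $0\leq c_T'\leq c_T$, and $(\eta',\beta_T)\leq0$ whenever $c_T'>0$, then $\eta'=0$.
\end{enumerate}
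Indeed, $\gamma=\sum_Tc_T'\eps_T$ satisfies $(\gamma,\eps_T)\leq0$ for all $T\in\cR$. Hence $u\gamma\geq\gamma$ for all $u\in W_\cR$, by \cite[Proposition 3.12]{Ka90}. If $\eta'\neq0$, Lemma \ref{cone} shows that $\eta'$ is an imaginary root in $\Phi_\lambda$. Decomposing it by (\ref{split}) would then increase $\sum_tp(\beta_t)$.

If $\eta=0$, then (i) holds. Assume that $\eta\neq0$. By (\ref{negative}), $(\beta_t,\beta_T)\leq0$ for all $t$ and $T$. If $(\beta,\eta)=0$, then $(\eta,\beta_T)=(\alpha,\beta_T)\leq0$ whenever $c_T>0$, contrary to $(*)$. So the left side of (\ref{ineq}) is positive, and fewer than $r-1$ pairs $s<t$ have $(\beta_s,\beta_t)\neq0$.

Thus the $\beta_t$ split into two nonempty, mutually orthogonal groups. By Lemma \ref{imaginary}, they are all proportional and have $p(\beta_t)=1$. None of them is a proper multiple $m\delta'$, since $\delta'$ would be an imaginary root in $\Phi_\lambda$ with $mp(\delta')>1$. Hence they all equal the same root $\delta$, and $r\geq2$.

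Now (\ref{ineq}) reads $-(\alpha,\eta)-r(\delta,\eta)\leq2r-2$. It gives first $(\delta,\eta)=-1$, and then $(\eta,\eta)\geq2$. So $\eta=\beta_T+\eta'$, where $(\delta,\beta_T)=-1$ and every $\beta_{T'}$ that appears in $\eta'$ is orthogonal to $\delta$. For such $T'$ we have $T'\neq T$ and $(\eta,\beta_{T'})=(\alpha,\beta_{T'})\leq0$. In
$$
2\leq(\eta,\eta)=2+(\eta',\beta_T)+(\eta,\eta')
$$
the last two terms are nonpositive, so they vanish. Therefore $(\beta_T,\beta_{T'})=0$ and $(\eta',\beta_{T'})\leq0$ for all these $T'$. By $(*)$, $\eta'=0$, and (ii) holds.
\hfill $\Box$

\section{Main theorem}\label{secmain}

We can now solve Problem \ref{problem}.

\begin{theorem}\label{main}
Let $\cC_1,\dots,\cC_k$ be similarity classes of complex $n\times n$ matrices, and let $\omega$ be the type formed by their Weyr characteristics. There exist $A_i\in\cC_i$ with $A_1+\dots+A_k=0$ if and only if $s_\omega$ occurs in a polynomial
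\begin{equation}\label{criterion}
s_\sigma\,h_{m_1}[s_{\rho_1}]\cdots h_{m_a}[s_{\rho_a}],\qquad a\geq0,\quad m_1,\dots,m_a\geq1,
\end{equation}
where
\begin{enumerate}
\item $\rho_1,\dots,\rho_a$ are pairwise distinct real root types of trace zero, and
\item $\sigma$ is an imaginary root type of trace zero, or the empty type, with $s_\sigma=1$.
\end{enumerate}
\end{theorem}

{\it Proof.}
Given an admissible sequence, let $\Delta$ be its quiver, and let $\fg$, $\fl$, $\fu$ be as in Section \ref{secknown}. The {\em character} of a graded $\fl$-module $V$ is $\sum_\gamma\dim V_\gamma\,x^{\widehat\gamma}$. The operator $f_j$, for $j=[i,l]\in J$, raises $\pi_{i,l}$ by one and lowers $\pi_{i,l+1}$ by one. Hence an irreducible module whose primitive vector has degree $\gamma$, with $\widehat\gamma=\alpha(\tau)$, has character $s_\tau$. We denote such a module by $V_\tau$. Notice that $\widehat\gamma$ has positive size for every degree $\gamma$ of $\fu$, and that this size is constant on each irreducible summand.

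By Corollary \ref{primitive}, the following statements are equivalent:
\begin{enumerate}
\item[(A)] There is a strict nilpotent $\Pi^0(\Delta)$-module of dimension $\gamma$, with $\widehat\gamma=\alpha(\omega)$.
\item[(B)] $V_\omega$ is a summand of $U(\fu)\cong\Sym\fu$.
\end{enumerate}

\underline{Necessity}. By Lemma \ref{translation}, there is a strict $\Pi^\lambda(Q)$-module of dimension $\alpha(\omega)$. Let $\cS$ consist of $\cR$ and of the nonrigid composition factors of this module. Lemma \ref{local} gives a strict nilpotent $\Pi^0(\Gamma_\cS)$-module. Since strictness is open, Lemma \ref{separate} gives a strict separated module $N$ of the same dimension.

The composition factors of $N$ are modules $S_T$, $T\in\cR$, and pairwise nonisomorphic modules $X_1,\dots,X_r$, each appearing once. Each $X_t$ has dimension $c_t\eps_{T_t}$ for some nonrigid $T_t\in\cS$. Put $\beta_t=c_t\dim T_t$. By Theorem \ref{thCB} and (\ref{negative}), the sequence $\beta_1,\dots,\beta_r$ is admissible.

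We apply Lemma \ref{local} again, now to $N$ and to the simple modules $S_T$, $T\in\cR$, and $X_1,\dots,X_r$. The quiver we obtain is $\Delta$ with loops added at $1,\dots,r$. The nilpotent module we obtain has dimension one at these vertices, so the loops act as zero. Thus (A) holds, and so does (B).

Decompose $\fu$ into irreducible graded $\fl$-modules. Let $\fu_1$ be the sum of those whose primitive vector has an $\cR$-root as its degree, and let $\fu_2$ be the sum of the others. Real root spaces have dimension one. So, by Lemma \ref{real}, the summands of $\fu_1$ of size at most $n$ are modules $V_\rho$ for pairwise distinct real root types $\rho$ of trace zero.

A positive root of $\Delta$ that is not an $\cR$-root remains positive under $W_\cR$, so it belongs to $\cP$. The degrees of an irreducible $\fl$-module lie in the convex hull of the orbit of its primitive degree under the reflections $s_j$, $j\in J$. Hence all the degrees of $\fu_2$ are in $\cP$, and so are those of $\Sym^m\fu_2$ for $m\geq1$. By Lemma \ref{cone}, every irreducible summand of $\Sym^m\fu_2$ of size at most $n$ is a module $V_\sigma$, for an imaginary root type $\sigma$ of trace zero.

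As $\Sym\fu=\Sym\fu_2\otimes\Sym\fu_1$, condition (B) shows that $s_\omega$ occurs in a polynomial (\ref{criterion}).

\medskip

\underline{Sufficiency}. Assume that $s_\omega$ occurs in (\ref{criterion}). We first choose the admissible sequence. If $\sigma$ is empty, we take $r=0$. Otherwise, we lower the height of $\alpha(\sigma)$ by reflections $s_T$, $T\in\cR$, for as long as possible. This gives $\alpha(\sigma)=u\alpha$, where $u\in W_\cR$ and $\alpha$ satisfies the hypotheses of Lemma \ref{decomposition}. Let $\beta_1,\dots,\beta_r$ be given by that lemma, with all $\beta_t=\delta$ in case (ii). This sequence is admissible.

Write $\fu=\fu_\cR\oplus\fu'$, where $\fu_\cR$ is the sum of the root spaces supported on $\cR$, and $\fu'$ is the sum of the others. Then $\fu'$ is a subalgebra, stable under $\ad e_T$ and $\ad f_T$ for all $T\in\cR$. As graded $\fl$-modules,
\begin{equation}\label{product}
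U(\fu)\cong U(\fu')\otimes\Sym\fu_\cR.
\end{equation}

By Lemma \ref{real}, $\alpha(\rho_l)=\widehat{\gamma_l}$ for an $\cR$-root $\gamma_l$, which is not supported on $J$. For $j\in J$ we have $(\gamma_l,\eps_j)\leq0$, so $(\gamma_l-\eps_j,\gamma_l-\eps_j)\geq4$, and $\gamma_l-\eps_j$ is not a root. Hence the root vector of $\gamma_l$ is primitive. Therefore $\fu_\cR$ contains $V_{\rho_1}\oplus\dots\oplus V_{\rho_a}$.

We claim that $U(\fu')$ contains $V_\sigma$. This is clear if $\sigma$ is empty. Otherwise, in cases (i) and (ii) of Lemma \ref{decomposition} we take, respectively,
$$
v=e_1e_2\cdots e_r,\qquad v=\big([e_T,e_1]\,e_2-e_1\,[e_T,e_2]\big)e_3\cdots e_r.
$$
The vector $v\in U(\fu')$ is nonzero by the Poincar\'e--Birkhoff--Witt theorem, and the image of its degree in $\ZZ^I$ is $\alpha$. It is killed by $\ad f_{T'}$ for every $T'\in\cR$. In case (ii) this uses $[f_T,[e_T,e_t]]=e_t$, which follows from $(\delta,\beta_T)=-1$. So $v$ is killed by all the negative root spaces supported on $\cR$.

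Lift $u$ to an automorphism $\widetilde u$ of $\fg$, as a product of automorphisms of the form $\exp(\ad f_T)\exp(-\ad e_T)\exp(\ad f_T)$. It preserves $\fu'$, and the image of the degree of $v'=\widetilde u(v)$ is $\alpha(\sigma)$. For $j\in J$, one of $\widetilde u^{-1}(e_j)$ and $\widetilde u^{-1}(f_j)$ lies in a negative root space supported on $\cR$. Hence $v'$ is killed by $\ad f_j$ or by $\ad e_j$. In the second case its $\mathfrak{sl}_2$-weight $(\alpha(\sigma),\eps_j)$ is nonnegative. As $\sigma$ is a type, this weight is zero, and $v'$ is killed by $\ad f_j$ as well. Thus $v'$ is primitive, and the claim follows.

By (\ref{product}), $U(\fu)$ contains $V_\sigma\otimes\bigotimes_l\Sym^{m_l}V_{\rho_l}$, whose character is (\ref{criterion}). So (B) holds, and then (A).

Finally, by Theorem \ref{thCB} there are pairwise nonisomorphic simple $\Pi^\lambda(Q)$-modules $X_1,\dots,X_r$ of dimensions $\beta_1,\dots,\beta_r$. For $\cS=\cR\cup\{X_1,\dots,X_r\}$, the quiver $\Gamma_\cS$ is $\Delta$ with loops added. Letting the loops act as zero, (A) gives a strict nilpotent $\Pi^0(\Gamma_\cS)$-module. By Lemma \ref{local}, there is a strict $\Pi^\lambda(Q)$-module of dimension $\alpha(\omega)$. Lemma \ref{translation} concludes the proof.
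\hfill $\Box$

\begin{remark}
The sizes in (\ref{criterion}) must add up to $n$, so the criterion is finite. Once the Weyr characteristics are fixed, the eigenvalues enter only through the equations $\tr\tau=0$. By the Lefschetz principle, the theorem holds over every algebraically closed field of characteristic zero.
\end{remark}

The two problems of the Introduction follow from Theorem \ref{main} and Lemma \ref{blocks}.

\begin{corollary}\
\begin{enumerate}
\item Let $A,P,B\in\CC^{n\times n}$. There is a matrix $P'$ similar to $P$, with $A+P'$ similar to $B$, if and only if the classes of $A$, $P$ and $-B$ satisfy the condition of Theorem \ref{main}.
\item With the notation of Lemma \ref{blocks}, $M$ is similar to a matrix with diagonal blocks $M_1,\dots,M_r$ if and only if the classes of the matrices (\ref{blockclasses}) satisfy that condition.
\end{enumerate}
\end{corollary}

A single factor in (\ref{criterion}) already gives useful sufficient conditions.

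\begin{corollary}\
\begin{enumerate}
\item If $\omega$ is a root type, Problem \ref{problem} has a solution if and only if $\tr\omega=0$. This applies in particular when $\sum_i\min_\xi\rank(A_i-\xi)\geq2n$ for $A_i\in\cC_i$.
\item Let $\mu,\nu,\pi$ be partitions of $n$ whose Kronecker coefficient $g(\mu,\nu,\pi)$ is nonzero. Then there are nilpotent matrices with Weyr characteristics $\mu,\nu,\pi$ and sum zero.
\end{enumerate}
\end{corollary}

{\it Proof.}
\begin{enumerate}
\item The trace condition is necessary. If it holds, $s_\omega$ itself has the form (\ref{criterion}). The rank inequality says that $d\leq0$ in Remark \ref{test}.
\item For three nilpotent classes, the type $\rho$ of size one is a real root type of trace zero, and $h_n[s_\rho]=\sum g(\mu,\nu,\pi)\,s_\mu s_\nu s_\pi$.
\end{enumerate}
\hfill $\Box$

\begin{example}
We recover the rank-one interlacing conditions. Let $P$ have rank one and trace $t\neq0$, and consider the classes of $A$, $P$ and $-B$. The Weyr characteristics of $P$ are $(n-1)$ at $0$ and $(1)$ at $t$. So a type of size $m$ that contributes to (\ref{criterion}) has, for $P$, either the partitions $(m),\emptyset$ or the partitions $(m-1),(1)$. The second kind is used exactly once.

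By Remark \ref{test}, a type of the first kind is a root type only if $m=1$. A type of the second kind is a root type only if all its parts for $A$ and $-B$ equal $1$, and then it is real. Set $x^{2,0}=(1,0,\dots,0)$ to extract the coefficient of $s_{(n-1)}(x^{2,0})$. By Cauchy's formula, the types of the first kind and trace zero contribute
$$
\prod_\xi\sum_\mu s_\mu(x^{1,\xi})\,s_\mu(x^{3,-\xi}),
$$
where $\xi$ runs over the common eigenvalues of $A$ and $B$. By Pieri's rule, the remaining factor adds at most one box to each row.

Hence a solution exists if and only if $\tr B=\tr A+t$ and, at every $\xi$, the corresponding parts of the Weyr characteristics of $A$ and $B$ differ by at most one. The last condition is the interlacing of \cite{Th80}.
\end{example}

\section{Conclusions}\label{secconc}

We have obtained a necessary and sufficient condition for arbitrary complex similarity classes to contain matrices with sum zero. It determines the Jordan structures that a perturbation of prescribed similarity class can produce, and those of a matrix with prescribed diagonal blocks. The condition is finite, although we make no claim about the cost of checking it. Singular pencils, fields of positive characteristic and products of conjugacy classes are not covered here.

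\begin{thebibliography}{99}

\bibitem{BDRS20}
{\sc Baraga\~na, I., Dodig, M., Roca, A., and Sto\v si\'c, M.}
\newblock Bounded rank perturbations of regular pencils over arbitrary fields.
\newblock {\em Linear Algebra Appl. 601\/} (2020), 180--188.

\bibitem{BaRo19}
{\sc Baraga\~na, I., and Roca, A.}
\newblock Weierstrass structure and eigenvalue placement of regular matrix pencils under low rank perturbation.
\newblock {\em SIAM J. Matrix Anal. Appl. 40\/} (2019), 440--453.

\bibitem{BaRo20}
{\sc Baraga\~na, I., and Roca, A.}
\newblock Rank-one perturbations of matrix pencils.
\newblock arXiv:1912.08540 (2019).

\bibitem{CB01}
{\sc Crawley-Boevey, W.}
\newblock Geometry of the moment map for representations of quivers.
\newblock {\em Compositio Math. 126\/} (2001), 257--293.

\bibitem{CB03n}
{\sc Crawley-Boevey, W.}
\newblock Normality of Marsden--Weinstein reductions for representations of quivers.
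\newblock {\em Math. Ann. 325\/} (2003), 55--79.

\bibitem{CB03}
{\sc Crawley-Boevey, W.}
\newblock On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero.
\newblock {\em Duke Math. J. 118\/} (2003), 339--352.

\bibitem{CB04}
{\sc Crawley-Boevey, W.}
\newblock Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity.
\newblock {\em Publ. Math. IH\'ES 100\/} (2004), 171--207.

\bibitem{DHS23}
{\sc Davison, B., Hennecart, L., and Schlegel Mejia, S.}
\newblock BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories.
\newblock arXiv:2303.12592 (2023).

\bibitem{DoSt20}
{\sc Dodig, M., and Sto\v si\'c, M.}
\newblock Rank one perturbations of matrix pencils.
\newblock {\em SIAM J. Matrix Anal. Appl. 41\/} (2020), 1889--1911.

\bibitem{DoSt23}
{\sc Dodig, M., and Sto\v si\'c, M.}
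\newblock Bounded rank perturbations of quasi-regular pencils over arbitrary fields.
\newblock {\em SIAM J. Matrix Anal. Appl. 44\/} (2023), 1879--1907.

\bibitem{Ka90}
{\sc Kac, V.~G.}
\newblock {\em Infinite Dimensional Lie Algebras}, 3rd ed.
\newblock Cambridge University Press, 1990.

\bibitem{Ko04}
{\sc Kostov, V.~P.}
\newblock The Deligne--Simpson problem: a survey.
\newblock {\em J. Algebra 281\/} (2004), 83--108.

\bibitem{Le13}
{\sc Letellier, E.}
\newblock Tensor products of unipotent characters of general linear groups over finite fields.
\newblock {\em Transform. Groups 18\/} (2013), 233--262.

\bibitem{Lu00}
{\sc Lusztig, G.}
\newblock Semicanonical bases arising from enveloping algebras.
\newblock {\em Adv. Math. 151\/} (2000), 129--139.

\bibitem{Ma95}
{\sc Macdonald, I.~G.}
\newblock {\em Symmetric Functions and Hall Polynomials}, 2nd ed.
\newblock Oxford University Press, 1995.

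\bibitem{MoTa55}
{\sc Motzkin, T.~S., and Taussky, O.}
\newblock Pairs of matrices with property L. II.
\newblock {\em Trans. Amer. Math. Soc. 80\/} (1955), 387--401.

\bibitem{Ol75}
{\sc de Oliveira, G.~N.}
\newblock Matrices with prescribed characteristic polynomial and several prescribed submatrices.
\newblock {\em Linear Multilinear Algebra 2\/} (1975), 357--364.

\bibitem{OSD77}
{\sc de Oliveira, G.~N., Marques de S\'a, E., and Dias da Silva, J.~A.}
\newblock On the eigenvalues of the matrix $A+XBX^{-1}$.
\newblock {\em Linear Multilinear Algebra 5\/} (1977), 119--128.

\bibitem{Si87}
{\sc Silva, F.~C.}
\newblock Matrices with prescribed eigenvalues and principal submatrices.
\newblock {\em Linear Algebra Appl. 92\/} (1987), 241--250.

\bibitem{Si88}
{\sc Silva, F.~C.}
\newblock The rank of the difference of matrices with prescribed similarity classes.
\newblock {\em Linear Multilinear Algebra 24\/} (1988), 51--58.

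\bibitem{Si90}
{\sc Silva, F.~C.}
\newblock The eigenvalues of the sum of matrices with prescribed invariant polynomials.
\newblock {\em Linear Multilinear Algebra 27\/} (1990), 317--323.

\bibitem{Th80}
{\sc Thompson, R.~C.}
\newblock Invariant factors under rank one perturbations.
\newblock {\em Canad. J. Math. 32\/} (1980), 240--245.

\bibitem{Za91}
{\sc Zaballa, I.}
\newblock Pole assignment and additive perturbations of fixed rank.
\newblock {\em SIAM J. Matrix Anal. Appl. 12\/} (1991), 16--23.

\end{thebibliography}

\end{document}
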